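\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\newtheorem{cond}{Condition}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{A Short Proof of the Tracy--Widom Law for the Largest Eigenvalue of F Type Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be independent $p\times n$ and $p\times m$ matrices whose entries are independent, standardized, real or complex, with bounded moments, and let $p,m,n$ grow proportionally. Han, Pan and Zhang proved that the largest root of $\det(\lambda YY^*-XX^*)=0$ has Tracy--Widom fluctuations, whether $YY^*$ is invertible or singular. We give a short proof which uses no local law and no eigenvalue rigidity. It treats the two cases together and does not need the third moment condition imposed in the singular case. The theorem is deduced from Johnstone's Gaussian result by one Lindeberg replacement, applied to the number of negative eigenvalues of a block matrix.

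\medskip
{\small\bf KEY WORDS}: Tracy--Widom distribution, largest eigenvalue, F matrix, inertia, Lindeberg replacement.
\end{abstract}

\section{Introduction}

Many procedures of multivariate analysis compare two sample covariance matrices. Examples are the analysis of variance and the test of equality of two population covariances; see \cite{Mu}. When the dimension is comparable with the sample sizes, the null distributions of the test statistics have to be obtained from random matrix theory. Roy's test is based on the largest root of
\begin{equation}\label{eq:det}
\det(\lambda A_p-B_p)=0,
\end{equation}
where $A_p$ and $B_p$ are multiples of $YY^*$ and $XX^*$, and the data matrices $Y$ and $X$ have sizes $p\times m$ and $p\times n$. If $A_p$ is invertible, this root is the largest eigenvalue of the F matrix $A_p^{-1}B_p$.

The limit laws found by Tracy and Widom \cite{TW94,TW96} for the Gaussian ensembles also govern this root. Johnstone \cite{J08} proved this for Gaussian data with $\lim p/m<1$, assuming in the real case that $p$ is even. Han, Pan and Zhang \cite{HPZ} extended the result to general entries, to all $p$, and to $\lim p/m>1$. For $p<m$ they condition on $Y$ and combine eigenvalue rigidity \cite{PY} with the Tracy--Widom law for a general population covariance \cite{BPZ,KY,LS}. For $p>m$ they assume that $X$ matches a Gaussian matrix to third order, prove anisotropic and averaged local laws for a new linearization, and finish with a Green function comparison.

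Several later works bear on the same question. Han, Pan and Yang \cite{HPY} treat a larger family of matrices with invertible denominator. Fan and Johnstone \cite{FJ} obtain the Tracy--Widom law at every regular edge of a real sample covariance matrix with an indefinite diagonal population. Since $tYY^*-XX^*$ has this form, their theorem offers another route in the real case. For positive populations there are recent proofs by Chen and Lyu \cite{CL} and by Ma, Fan and Misiakiewicz \cite{MFM}, the latter based on the loop equation characterization of Bourgade and Huang \cite{BH}. Each of these arguments needs an optimal local law for the non-Gaussian matrix.

In this paper we prove the theorem of \cite{HPZ} without a local law, and without any universality result as input. We quote Johnstone's Gaussian theorem and three textbook facts: the Jacobi density, the limits of the extreme eigenvalues of a Wishart matrix, and the moment inequality for quadratic forms. They are stated in (\ref{eq:J}), (\ref{eq:density}), (\ref{eq:wishart}) and (\ref{eq:quad}).

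The idea is as follows. The roots above a level $t$ are counted by the number $\nu(H)$ of negative eigenvalues of a Hermitian matrix $H=H(t)$ that is affine in the data. The function $\nu$ jumps only where $H$ is singular. We therefore compare the expectations of
\begin{equation}\label{eq:Phi0}
\Phi(H)=\phi(\nu(H))\,\chi\big(\eta^2\|(H-\ii\eta)^{-1}\|_F^2\big),
\end{equation}
where $0\le\phi\le1$ is arbitrary, $\chi$ is a cutoff to small values, and $\eta$ is slightly smaller than $p^{-2/3}$. This choice has two advantages. First, wherever $\Phi\ne0$ the resolvent has Frobenius norm at most $1/\eta$. This is the main estimate usually taken from a local law, and the other estimates we need follow from it at the single point $\ii\eta$. Second, the cutoff has to be shown harmless only for Gaussian data. For general data, dropping it gives an inequality, and the same inequality for $1-\phi$ is the reverse one.

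Several ingredients are borrowed. Replacing a whole row or column at a time and expanding in quadratic forms is the method of Pillai and Yin \cite{PY}. The use of the resolvent just below the scale $p^{-2/3}$ comes from Erd\H{o}s, Yau and Yin \cite{EYY}. Tao and Vu \cite{TV} put a cutoff on inverse squared eigenvalue gaps into the test function. Block linearizations, and the transfer of resolvent bounds from Gaussian to general entries, appear in \cite{KY,HPZ}. Our Gaussian estimate is a simple instance of the moment method for loop equations of Bourgade, Mody and Pain \cite{BMP}. What appears to be new is the test function (\ref{eq:Phi0}) and the fact that it makes the local law unnecessary.

Section 2 states the result and Section 3 introduces $H(t)$. Section 4 deals with Gaussian data and Section 5 with general data.

\section{The main results}

We work under the conditions of \cite{HPZ}.

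\begin{cond}\label{c1}
The entries $\xi$ of the matrix (or vector) are independent, with $\E\xi=0$, $\E|\xi|^2=1$ and $\E|\xi|^q\le C_q$ for every $q\in\mathbb N$, where $C_q$ does not depend on the entry or on $p$. Complex entries also satisfy $\E\xi^2=0$.
\end{cond}

\begin{cond}\label{c2}
The $p\times n$ matrix $X$ and the $p\times m$ matrix $Y$ are independent. They are both real ($\beta=1$) or both complex ($\beta=2$).
\end{cond}

\begin{cond}\label{c3}
As $p\to\infty$, we have $p/m\to d_1\in(0,\infty)$, $p/n\to d_2\in(0,\infty)$ and $\lim p/(m+n)<1$.
\end{cond}

Put $N=m+n$ and
$$
\breve p=\min\{m,p\},\qquad \breve m=\max\{m,p\},\qquad \breve n=\min\{n,N-p\},
$$
so that $\breve m+\breve n=N$. Define $\gamma,\psi\in(0,\pi)$, $\mu_{J,p}$ and $\sigma_{J,p}$ by
\begin{equation}\label{eq:angles}
\sin^2\frac\gamma2=\frac{\min\{\breve p,\breve n\}-1/2}{N-1},\qquad
\sin^2\frac\psi2=\frac{\max\{\breve p,\breve n\}-1/2}{N-1},
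\end{equation}
\begin{equation}\label{eq:musigma}
\mu_{J,p}=\tan^2\frac{\gamma+\psi}2,\qquad
\sigma_{J,p}^3=\frac{16\,\mu_{J,p}^3}{(N-1)^2\sin\gamma\,\sin\psi\,\sin^2(\gamma+\psi)}.
\end{equation}
Let $A_p=YY^*/\breve m$ and $B_p=XX^*/\breve n$, and let $F_\beta$ be the Tracy--Widom distribution function of type $\beta$.

\begin{thm}\label{thm:main}
Suppose that $X$ and $Y$ satisfy Conditions \ref{c1}--\ref{c3} with $d_1\ne1$. Then the largest root $\lambda_1$ of (\ref{eq:det}) satisfies, for every $s\in\mathbb R$,
\begin{equation}\label{eq:main}
\lim_{p\to\infty}\Pp\Big(\frac{\frac{\breve n}{\breve m}\lambda_1-\mu_{J,p}}{\sigma_{J,p}}\le s\Big)=F_\beta(s).
\end{equation}
\end{thm}

\begin{rmk}
The cases $d_1<1$ and $d_1>1$ contain parts (i) and (ii) of Theorem 2.1 of \cite{HPZ}, together with their complex versions. The moment matching assumed there in part (ii) is not required.
\end{rmk}

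\begin{rmk}
For discrete entries the determinant in (\ref{eq:det}) may vanish identically or have no root. By Lemma \ref{lem:rank} below this has probability $o(1)$, so $\lambda_1$ may be defined arbitrarily on that event.
\end{rmk}

From now on $p$ is large, $\mu=\mu_{J,p}$, $\sigma=\sigma_{J,p}$, and $c,C$ are positive constants independent of $p$. We write $\ell=\breve n\lambda_1/\breve m$, which is the largest root of
\begin{equation}\label{eq:pencil}
\det(tYY^*-XX^*)=0 .
\end{equation}
Since $N-\breve p-\breve n=|m-p|\ge cN$, the angles $\gamma$ and $\psi$ have positive limits whose sum is less than $\pi$. It follows that $\mu$ and $N^{2/3}\sigma$ have limits in $(0,\infty)$. It also follows that
\begin{equation}\label{eq:stable}
\text{changing $p,m,n$ by $O(1)$ changes $\mu$ by $O(N^{-1})$ and $\sigma$ by a factor $1+o(1)$.}
\end{equation}

\section{Reduction to counting negative eigenvalues}

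Let $W=N^{-1/2}(X,Y)$, a $p\times N$ matrix. For $t>0$ define
\begin{equation}\label{eq:H}
H(t)=\begin{pmatrix}0&W\\ W^*&D\end{pmatrix},\qquad D=\begin{pmatrix}tI_n&0\\0&-I_m\end{pmatrix}.
\end{equation}
We write $\nu(H)$ for the number of negative eigenvalues of a Hermitian matrix $H$. Such a matrix is congruent to the direct sum of any invertible principal block and its Schur complement. By Sylvester's law of inertia, $\nu(H)$ is the sum of the values of $\nu$ on these two matrices.

\begin{lem}\label{lem:rank}
With probability tending to one, $W$ has rank $p$ and $Y$ has rank $\breve p$. On this event (\ref{eq:pencil}) has $\breve p$ roots, and for every $t>0$
\begin{equation}\label{eq:event}
\ell\le t\quad\Longleftrightarrow\quad \nu(H(t))=\breve m .
\end{equation}
\end{lem}

\begin{proof}
For the ranks we use the argument of Odlyzko \cite{Od}. Let $\xi$ be an entry of $X$ or $Y$ and let $\xi'$ be an independent copy. For any number $x$, the Cauchy--Schwarz inequality gives
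$$
4=(\E|\xi-\xi'|^2)^2\le16C_4\,\Pp(\xi\ne\xi')\le32C_4\,\Pp(\xi\ne x),
$$
so $\Pp(\xi=x)\le1-c$. Up to transposition, each of $W$ and $Y$ is a $k\times l$ matrix with $l-k\ge cN$. A vector in a given subspace of dimension less than $k$ is determined by a fixed set of fewer than $k$ of its coordinates. Hence each row lies in the span of the preceding ones with probability at most $(1-c)^{l-k}$, and a union bound gives the ranks.

On this event let $y_1,\dots,y_p\in[0,1]$ be the eigenvalues of
$$
J=(WW^*)^{-1/2}\,\frac{YY^*}{N}\,(WW^*)^{-1/2}.
$$
Exactly $p-\breve p$ of them are zero. The Schur complement of $D$ in $H(t)$ is
\begin{equation}\label{eq:K}
K=\frac{tYY^*-XX^*}{tN}=\frac{1+t}{t}\,(WW^*)^{1/2}\Big(J-\frac1{1+t}\Big)(WW^*)^{1/2}.
\end{equation}
Thus the roots of (\ref{eq:pencil}) are the numbers $1/y_j-1$ with $y_j>0$, and
$$
\nu(H(t))=\nu(D)+\nu(K)=m+(p-\breve p)+\#\{\text{roots larger than }t\}.
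$$
Since $m+p-\breve p=\breve m$, this proves (\ref{eq:event}).
\end{proof}

For the rest of the paper we fix
\begin{equation}\label{eq:scales}
\eta=N^{-7/10},\qquad z=\ii\eta,\qquad \delta=\frac1{N\eta}=N^{-3/10}.
\end{equation}
For a Hermitian matrix $H$ with resolvent $G=(H-z)^{-1}$ we set
\begin{equation}\label{eq:S}
S(H)=\sum_{\lambda\in\operatorname{spec}H}\frac{\eta^2}{\lambda^2+\eta^2}=\eta^2\|G\|_F^2=\eta\im\tr G,
\end{equation}
where eigenvalues are counted with multiplicity and $\|\cdot\|_F$ is the Frobenius norm.

\section{Proof of Theorem \ref{thm:main}: Standard Gaussian distribution}

In this section the entries of $X$ and $Y$ are standard real or complex Gaussian variables.

\subsection{The limiting law}

We first recall a classical symmetry. The positive $y_j$ are the positive eigenvalues of $RPR$, where $P=W^*(WW^*)^{-1}W$ and $R$ is the projection onto the last $m$ of the $N$ coordinates. The projection $P$ is uniformly distributed among those of rank $p$. So the law of the spectrum does not change if $R$ is replaced by an independent uniform projection of rank $m$. As $RPR$ and $PRP$ have the same spectrum, the law of the positive $y_j$ is invariant under
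\begin{equation}\label{eq:swap1}
(p,m,n)\mapsto(m,p,N-p).
\end{equation}
The same argument with $I-R$ in place of $R$ shows that the law of the $y_j$ that are less than one is invariant under
\begin{equation}\label{eq:swap2}
(p,m,n)\mapsto(n,N-p,p).
\end{equation}

\begin{lem}\label{lem:gauss}
Theorem \ref{thm:main} holds for Gaussian data.
\end{lem}

\begin{proof}
Theorems 1 and 2 of Johnstone \cite{J08} imply the following. Suppose that $\lim p/m<1$, that $\lim\min\{p,n\}/N>0$, and that $p$ is even if $\beta=1$. Then
\begin{equation}\label{eq:J}
\frac{\log\ell-\log\mu}{\sigma/\mu}\quad\text{converges in distribution to }F_\beta .
\end{equation}
(For $\beta=2$ his constants are averages of those for $(p,m,n)$ and $(p+1,m+1,n+1)$, which is immaterial by (\ref{eq:stable}).) Since $\sigma/\mu\to0$, (\ref{eq:J}) is equivalent to (\ref{eq:main}).

By (\ref{eq:swap1}) we may replace $(p,m,n)$ by $(\breve p,\breve m,\breve n)$, and so assume that $\lim p/m<1$. It suffices to argue along subsequences on which $p$ is increasing and of constant parity, so only odd $p$ remains. For $p<m$ we have $\ell=\max_{v\ne0}\|X^*v\|^2/\|Y^*v\|^2$, which does not decrease when a row is added to $(X,Y)$. Hence $\ell$ lies between the largest roots for the even dimensions $p-1$ and $p+1$, as noted in \cite[Section 2.2]{J08}. By (\ref{eq:stable}), both satisfy (\ref{eq:main}) with the constants belonging to $p$.
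\end{proof}

\subsection{A gap in the spectrum of $H(t)$}

The next lemma will allow us to remove the cutoff in (\ref{eq:Phi0}).

\begin{lem}\label{lem:gap}
For any fixed $s_1<s_2$ there are deterministic $t_p\in[\mu+s_1\sigma,\mu+s_2\sigma]$ such that, for Gaussian data, $S(H(t_p))\to0$ in probability.
\end{lem}

\begin{proof}
Let $k=\min\{\breve p,\breve n\}$, $a=|m-p|$ and $b=|n-p|$, so that $N=2k+a+b$ and $\max\{\breve p,\breve n\}=k+b$. The matrix $J$ has $k$ eigenvalues in $(0,1)$, which we label $y_1,\dots,y_k$. Their joint density is
\begin{equation}\label{eq:density}
\rho\ \propto\ \prod_{i<j}|y_i-y_j|^\beta\prod_{j}y_j^{\beta(a+1)/2-1}(1-y_j)^{\beta(b+1)/2-1}.
\end{equation}
For $p\le\min\{m,n\}$ this is the Jacobi density \cite[(7) and (10)]{J08}. The other cases reduce to that one by (\ref{eq:swap1}) and (\ref{eq:swap2}), which preserve $N$, $a$ and $b$.

Put $\kappa=N^{-2/3}$, $y_*=1/(1+\mu)=\cos^2\frac{\gamma+\psi}2$ and $\zeta=y_*+\ii\kappa$. Note that $y_*$ stays away from $0$ and $1$. We first show that
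\begin{equation}\label{eq:T}
\E T\le C,\qquad\text{where}\quad T=\sum_{j=1}^k\frac{\kappa^2}{|y_j-\zeta|^2}.
\end{equation}
Let $g=\sum_{j\le k}(y_j-\zeta)^{-1}$ and
$$
f(y)=\frac{y(1-y)}{y-\zeta}=\frac{\zeta(1-\zeta)}{y-\zeta}+1-\zeta-y,\qquad
L=\frac1\rho\sum_{j=1}^k\frac{\partial}{\partial y_j}\big(\rho f(y_j)\big).
$$
The second form of $f$ gives
$$
\sum_{i\ne j}\frac{f(y_i)-f(y_j)}{y_i-y_j}=-\zeta(1-\zeta)g^2-k^2-\sum_jf'(y_j).
$$
Differentiating (\ref{eq:density}), we therefore find
\begin{equation}\label{eq:L}
L=-\frac\beta2\Big[\zeta(1-\zeta)g^2-\big(a-(a+b)\zeta\big)g+k(N-k)\Big]
-\Big(1-\frac\beta2\Big)\sum_{j=1}^k\frac{y_j(1-y_j)}{(y_j-\zeta)^2}.
\end{equation}
The bracket is a quadratic in $g$. Define $\gamma_0,\psi_0\in(0,\pi)$ by $\sin^2(\gamma_0/2)=k/N$ and $\sin^2(\psi_0/2)=(k+b)/N$. Then $a+b=N\cos\gamma_0$, $a-b=N\cos\psi_0$ and $4k(N-k)=N^2\sin^2\gamma_0$, so the discriminant is
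$$
\big(a-(a+b)\zeta\big)^2-4k(N-k)\zeta(1-\zeta)
=N^2\Big(\zeta-\cos^2\frac{\gamma_0+\psi_0}2\Big)\Big(\zeta-\cos^2\frac{\gamma_0-\psi_0}2\Big).
$$
By (\ref{eq:angles}), $\gamma_0-\gamma$ and $\psi_0-\psi$ are $O(N^{-1})$. Hence the discriminant is $O(N^2\kappa)=O(\kappa^{-2})$. Set
$$
g_*=\frac{a-(a+b)\zeta}{2\zeta(1-\zeta)},\qquad U=\kappa(g-g_*).
$$
Since $\im g_*=O(N\kappa)$, we have $T=\kappa\im g\le|U|+1$. Completing the square in (\ref{eq:L}) gives
\begin{equation}\label{eq:LU}
\kappa^2L=-\tfrac\beta2\,\zeta(1-\zeta)U^2+O(1+T).
\end{equation}
As a function of $y_j$, the product $\rho f(y_j)$ is absolutely continuous and vanishes at $0$ and $1$. Integration by parts yields
$$
\big|\E[\kappa^2L\,\bar U^2]\big|
=\Big|2\kappa^3\,\E\Big[\bar U\sum_{j=1}^k\frac{f(y_j)}{(y_j-\bar\zeta)^2}\Big]\Big|\le2\,\E[|U|T].
$$
Together with (\ref{eq:LU}) this shows that $\E|U|^4\le C\,\E(1+|U|)^3$. The variable $U$ is bounded for each $N$, so H\"older's inequality gives $\E|U|^4\le C$, and (\ref{eq:T}) follows.

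We now choose $t_p$ by averaging. As $t$ runs over $[\mu+s_1\sigma,\mu+s_2\sigma]$, the point $\tau=1/(1+t)$ runs over an interval $\mathcal T\subset[y_*-C_0\kappa,y_*+C_0\kappa]$ of length at least $c\kappa$. For every real $y$,
$$
\int_{\mathcal T}\min\Big\{1,\frac{\eta^2}{(y-\tau)^2}\Big\}\,d\tau\le C\eta\,\frac{\kappa^2}{|y-\zeta|^2}.
$$
Indeed, the integral is always at most $4\eta$, and it is at most $C\kappa\eta^2/|y-\zeta|^2$ when $|y-y_*|>2C_0\kappa$. By (\ref{eq:T}) there is thus a deterministic $\tau=1/(1+t_p)\in\mathcal T$ with
$$
\E\min\Big\{1,\sum_{j=1}^k\frac{\eta^2}{(y_j-\tau)^2}\Big\}\le\frac{C\eta}{\kappa}\to0 .
$$
The other eigenvalues of $J$ equal $0$ or $1$, and $N\eta^2\to0$. Hence $\eta\|(J-\tau)^{-1}\|_F\to0$ in probability.

Finally, the extreme eigenvalues of the Wishart matrix $WW^*$ satisfy \cite[Theorem 5.11]{BS}
\begin{equation}\label{eq:wishart}
\lambda_{\min}(WW^*)\to(1-\sqrt d)^2,\qquad \lambda_{\max}(WW^*)\to(1+\sqrt d)^2
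\end{equation}
in probability, where $d=\lim p/N\in(0,1)$. The block inversion formula and (\ref{eq:K}) then give, with probability tending to one,
$$
\|H(t_p)^{-1}\|_F\le\|D^{-1}\|_F+\big(1+\|WD^{-1}\|^2\big)\|K^{-1}\|_F\le C\sqrt N+C\|(J-\tau)^{-1}\|_F .
$$
Since $S(H)\le\eta^2\|H^{-1}\|_F^2$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: General distributions}

In this section $t$ ranges over a fixed compact subset of $(0,\infty)$, and all estimates are uniform in $t$. We write $H=H(t)$ and $G=(H-z)^{-1}$. The index set of $H$ splits into blocks $\mathcal I_0,\mathcal I_1,\mathcal I_2$ of sizes $p,n,m$, on which $H_{ii}$ equals $0,t,-1$ respectively.

\subsection{Two key lemmas}

Let $H^{(i)}$ be $H$ with its $i$th row and column removed. Let $G^{(i)}$ be its resolvent at $z$, padded with zeros when needed, and let $h_i$ be the $i$th column of $H$ without its diagonal entry. Then $h_i$ is independent of $H^{(i)}$. Block inversion gives
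\begin{equation}\label{eq:schur}
\frac1{G_{ii}}=H_{ii}-z-h_i^*G^{(i)}h_i,\qquad
\tr G-\tr G^{(i)}=G_{ii}\big(1+h_i^*(G^{(i)})^2h_i\big),
\end{equation}
and $G-G^{(i)}=Ge_ie_i^*G/G_{ii}$. By the Ward identity
\begin{equation}\label{eq:ward}
\|Ge_i\|^2=\|G^*e_i\|^2=\eta^{-1}\im G_{ii},
\end{equation}
this rank one matrix has norm at most $1/\eta$. Consequently, for every index set $\mathcal I$,
\begin{equation}\label{eq:minor}
\big|S(H)^{1/2}-S(H^{(i)})^{1/2}\big|\le1,\qquad
\Big|\frac1N\sum_{j\in\mathcal I}\big(G_{jj}-G^{(i)}_{jj}\big)\Big|\le\delta .
\end{equation}
For a vector $x$ satisfying Condition \ref{c1} and a deterministic matrix $\Gamma$, put $Q_x(\Gamma)=x^*\Gamma x-\tr\Gamma$. By \cite[Lemma B.26]{BS}, for every fixed $q\ge2$,
\begin{equation}\label{eq:quad}
\E|Q_x(\Gamma)|^q\le C(q)\,\|\Gamma\|_F^q .
\end{equation}

The first lemma says that a bound on $S(H)$ controls the diagonal of $G$.

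\begin{lem}\label{lem:diag}
Let $W$ have $p$ or $p-1$ rows. Outside an event of probability at most $N^{-2}$, the inequality $S(H)\le4$ implies
$$
\max_i|G_{ii}|\le C,\qquad \Big|\frac1N\sum_{i\in\mathcal I_1\cup\mathcal I_2}G_{ii}\Big|\ge c .
$$
\end{lem}

\begin{proof}
For $r=0,1,2$ let $g_r=N^{-1}\sum_{i\in\mathcal I_r}G_{ii}$, and set
$$
w_0=-g_1-g_2,\qquad w_1=t-g_0,\qquad w_2=-1-g_0 .
$$
Apply (\ref{eq:quad}) conditionally on $H^{(i)}$, followed by Markov's inequality and a union bound. Outside an event of probability $N^{-2}$, every $h_i^*G^{(i)}h_i$ is then within $N^{-19/20}\|G^{(i)}\|_F$ of its conditional mean. Suppose in addition that $S(H)\le4$. Then $\|G^{(i)}\|_F\le3/\eta$ by (\ref{eq:minor}), so (\ref{eq:schur}) and (\ref{eq:minor}) give
\begin{equation}\label{eq:self}
\Big|\frac1{G_{ii}}-w_r\Big|\le CN^{-1/4}\qquad(i\in\mathcal I_r).
\end{equation}

Since $\sum_i|G_{ii}|^2\le4\eta^{-2}=4N^{7/5}$, each block contains an index with $|G_{ii}|\le CN^{1/5}$. Using (\ref{eq:self}) at this index, we get $|w_r|\ge cN^{-1/5}$. This is much larger than the error in (\ref{eq:self}), so
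\begin{equation}\label{eq:wG}
w_rG_{ii}=1+O(N^{-1/20})\qquad\text{for all }i\in\mathcal I_r .
\end{equation}
Summing over $i$, we see that the numbers $\alpha_r=w_rg_r$ satisfy $\alpha_r=|\mathcal I_r|/N+o(1)$. Now multiply $\alpha_0=-g_0(\alpha_1/w_1+\alpha_2/w_2)$ by $w_1w_2$. The result is
$$
(\alpha_1+\alpha_2-\alpha_0)\,g_0^2+\big(\alpha_1-t\alpha_2-(1-t)\alpha_0\big)\,g_0+t\alpha_0=0 .
$$
The coefficients are bounded. The first and the last are $1-p/N+o(1)$ and $tp/N+o(1)$, which stay away from zero. Hence $c\le|g_0|\le C$, and therefore $c\le|w_0|\le C$. This gives the second claim.

Because $w_1-w_2=1+t$, one of $|w_1|,|w_2|$ is at least $1/2$, and the corresponding $g_r=\alpha_r/w_r$ is bounded. As $g_1+g_2=-w_0$ is bounded, both $g_1$ and $g_2$ are bounded. Thus $|w_r|\ge c$ for all $r$, and (\ref{eq:wG}) gives the first claim.
\end{proof}

The second lemma compares the low moments of quadratic forms.

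\begin{lem}\label{lem:mom}
Let $x,x'$ be vectors of length $N$ satisfying Condition \ref{c1}, both real or both complex. Let $\Gamma_1,\Gamma_2,\Gamma_3$ be deterministic matrices, each of which satisfies
\begin{equation}\label{eq:typeA}
\|\Gamma\|_F\le C\delta,\qquad\max_i|\Gamma_{ii}|\le C/N .
\end{equation}
Put $\mathcal D_r=\big|\E\prod_{l\le r}Q_x(\Gamma_l)-\E\prod_{l\le r}Q_{x'}(\Gamma_l)\big|$. Then $\mathcal D_1=0$ and $\mathcal D_2=O(1/N)$. If $\Gamma_1$ also satisfies
\begin{equation}\label{eq:typeB}
\sum_i|\Gamma_{ii}|\le C\delta,\qquad\max_{i,j}|\Gamma_{ij}|\le C/N,
\end{equation}
then $\mathcal D_2+\mathcal D_3=O(\delta/N)$.
\end{lem}

\begin{proof}
Write $Q_x(\Gamma_l)=\sum_{i_l,j_l}(\Gamma_l)_{i_lj_l}(\bar x_{i_l}x_{j_l}-\E\bar x_{i_l}x_{j_l})$ and apply the moment--cumulant formula. The expectation of the product becomes a sum over partitions of the $2r$ symbols $\bar x_{i_l},x_{j_l}$. There are no singletons, since $\E x_i=0$. No block is one of the pairs $\{\bar x_{i_l},x_{j_l}\}$, since the factors are centered. The cumulant of a block is bounded, and it vanishes unless all indices in the block are equal. Partitions into pairs contribute the same amount for $x$ and $x'$, because the second moments agree.

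For $r=1$ nothing is left. For $r=2$ only the partition with one block is left, so $\mathcal D_2\le C\sum_i|(\Gamma_1)_{ii}(\Gamma_2)_{ii}|$. This gives both bounds on $\mathcal D_2$.

For $r=3$ the block sizes left are $(6)$, $(4,2)$ and $(3,3)$, and the last type occurs in two shapes. Let $\Gamma,\Gamma',\Gamma''$ denote the three matrices in some order, possibly transposed. Up to constants, the contributions are bounded by
\begin{align*}
\sum_i|\Gamma_{ii}\Gamma'_{ii}\Gamma''_{ii}|&\le CN^{-2},\\
\sum_{i,j}|\Gamma_{ii}\Gamma'_{ij}\Gamma''_{ij}|&\le CN^{-1}\|\Gamma'\|_F\|\Gamma''\|_F\le C\delta^2/N,\\
\sum_{i,j}|\Gamma_{ii}\Gamma'_{ij}\Gamma''_{jj}|&\le CN^{-2}\cdot N\|\Gamma'\|_F\le C\delta/N,\\
\sum_{i,j}|\Gamma_{ij}\Gamma'_{ij}\Gamma''_{ij}|&\le\max_{i,j}|(\Gamma_1)_{ij}|\,\|\Gamma_2\|_F\|\Gamma_3\|_F\le C\delta^2/N.\qedhere
\end{align*}
\end{proof}

\subsection{Comparison by replacing rows}

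Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1/8]$ and $0$ on $[1/4,\infty)$. For any $\phi:\mathbb Z\to[0,1]$ define
$$
\Phi(H)=\phi(\nu(H))\,\chi(S(H)).
$$
Let $H^0$ be the matrix (\ref{eq:H}) formed from standard Gaussian data with the same $\beta$.

\begin{thm}\label{thm:comp}
Under Conditions \ref{c1}--\ref{c3}, uniformly in $\phi$ and $t$,
$$
|\E\Phi(H)-\E\Phi(H^0)|\le CN^{-1/5}.
$$
\end{thm}

\begin{proof}
Replace the rows of $(X,Y)$ by independent Gaussian rows, one at a time. All intermediate matrices satisfy Condition \ref{c1}. It suffices to show that each step changes $\E\Phi$ by $O(N^{-6/5})$.

Let $i\in\mathcal I_0$ be the row being replaced, and write $H'=H^{(i)}$, $G'=G^{(i)}$, $S'=S(H')$ and $h=h_i$. The vector $h$ vanishes on $\mathcal I_0$. On $\mathcal I_1\cup\mathcal I_2$ it equals $N^{-1/2}x$, where $x$ satisfies Condition \ref{c1} and is independent of $H'$. The step changes only the law of $x$. We condition on $H'$ and write $\E_x$ for the conditional expectation.

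If $S'>4$, then $S(H)>1$ by (\ref{eq:minor}), and $\Phi(H)=0$ for every $x$. So assume that $S'\le4$. At the cost of an error $N^{-2}$, we may also assume that $G'$ obeys the two bounds of Lemma \ref{lem:diag}.

\medskip\noindent\emph{Step 1: the change in $S$.}
Let $\Gamma$ and $\Lambda$ be the restrictions of $N^{-1}G'$ and $N^{-1}\eta(G')^2$ to $\mathcal I_1\cup\mathcal I_2$. Both have Frobenius norm at most $2\delta$, and $|\Gamma_{jj}|\le C/N$. By (\ref{eq:ward}),
$$
|\Lambda_{jl}|\le\frac1N\big(\im G'_{jj}\,\im G'_{ll}\big)^{1/2}\le\frac CN,\qquad
\sum_j|\Lambda_{jj}|\le\frac1N\im\tr G'\le4\delta .
$$
Thus $\Gamma$ satisfies (\ref{eq:typeA}), and $\Lambda$ satisfies (\ref{eq:typeA}) and (\ref{eq:typeB}). Put
$$
w=z+\tr\Gamma,\qquad u=Q_x(\Gamma),\qquad v_0=\eta+\tr\Lambda,\qquad v=v_0+Q_x(\Lambda).
$$
The numbers $w$ and $v_0$ depend only on $H'$, and $|v_0|\le5\delta$. We have $|w|\ge c$ by Lemma \ref{lem:diag} and $0<\im w\le5\delta$. After decreasing $c$, we therefore have $|\re w|\ge c$. In this notation, (\ref{eq:S}) and (\ref{eq:schur}) give
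\begin{equation}\label{eq:SS}
S(H)=S'-\im\frac v{w+u}.
\end{equation}
By (\ref{eq:quad}),
\begin{equation}\label{eq:uv}
\E_x(|u|+|v|)^q\le C(q)\,\delta^q\qquad\text{for every fixed }q\ge2 .
\end{equation}
In particular the event $\mathcal E=\{|u|+|v|\le N^{-1/4}\}$ has conditional probability at least $1-N^{-4}$.

\medskip\noindent\emph{Step 2: the change in $\nu$.}
Let $\phi_0=\phi\big(\nu(H')+\mathbf 1\{\re w>0\}\big)$, which depends only on $H'$. We claim that on $\mathcal E$
\begin{equation}\label{eq:PhiE}
\Phi(H)=\phi_0\,\chi\Big(S'-\im\frac v{w+u}\Big).
\end{equation}
If $S'>1/2$, then $S(H)>1/4$ by (\ref{eq:SS}), and both sides vanish. If $S'\le1/2$, then every eigenvalue $\lambda$ of $H'$ satisfies $|\lambda|\ge\eta$, so that
$$
\Big|\frac1\lambda-\re\frac1{\lambda-z}\Big|=\frac{\eta^2}{|\lambda|(\lambda^2+\eta^2)}\le\im\frac1{\lambda-z}.
$$
By the spectral theorem, $|h^*(H')^{-1}h-\re h^*G'h|\le\im h^*G'h$. On $\mathcal E$ we have $h^*G'h=w+u-z=\re w+o(1)$. Hence $h^*(H')^{-1}h$ is nonzero and has the sign of $\re w$. The Schur complement of $H'$ in $H$ is $-h^*(H')^{-1}h$, so $\nu(H)=\nu(H')+\mathbf 1\{\re w>0\}$. This proves (\ref{eq:PhiE}).

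\medskip\noindent\emph{Step 3: Taylor expansion.}
Regard $\chi(S'-\im\frac v{w+u})$ as a function of $(u,v)\in\mathbb C^2$. Its derivatives of order at most four are bounded on $\{|u|+|v|\le c/2\}$, and it equals $\chi(S')$ when $v=0$. On $\mathcal E$ it is therefore equal to
$$
\chi(S')+\mathcal P+O\big((|u|+|v|)^4\big),
$$
where $\mathcal P$ is a polynomial of degree at most three in $u,\bar u,v,\bar v$. The coefficients of $\mathcal P$ are bounded and depend only on $H'$, and each monomial contains $v$ or $\bar v$. By (\ref{eq:uv}) and the Cauchy--Schwarz inequality, the complement of $\mathcal E$ contributes $O(N^{-2})$ to $\E_x\Phi(H)$ and to $\E_x\mathcal P$. Thus
$$
\E_x\Phi(H)=\phi_0\big(\chi(S')+\E_x\mathcal P\big)+O(\delta^4).
$$
Substitute $u=Q_x(\Gamma)$, $\bar u=Q_x(\Gamma^*)$, $v=v_0+Q_x(\Lambda)$ and $\bar v=\bar v_0+Q_x(\Lambda^*)$ into $\mathcal P$. Each resulting term is a bounded multiple of a product of at most three quadratic forms. Either one of these forms is $Q_x(\Lambda)$ or $Q_x(\Lambda^*)$, or there are at most two forms and the coefficient is $O(\delta)$. In both cases Lemma \ref{lem:mom} shows that changing the law of $x$ changes the expectation by $O(\delta/N)$.

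The total change in one step is $O(\delta/N+\delta^4+N^{-2})=O(N^{-6/5})$, as required.
\end{proof}

\subsection{Universality}

We can now finish the proof of Theorem \ref{thm:main}. Fix $s_1<s_2$, take $t=t_p$ from Lemma \ref{lem:gap}, and let $\phi:\mathbb Z\to[0,1]$ be any function, possibly depending on $p$. Using in turn $\chi\le1$, Theorem \ref{thm:comp} and Lemma \ref{lem:gap}, we obtain
$$
\E\phi(\nu(H))\ge\E\Phi(H)=\E\Phi(H^0)+o(1)=\E\phi(\nu(H^0))+o(1).
$$
The same inequality for $1-\phi$ gives the reverse bound. Hence $\E\phi(\nu(H))-\E\phi(\nu(H^0))\to0$. Take $\phi$ to be the indicator of $\{\breve m\}$, and let $\ell^0$ be the largest root for the Gaussian data. By Lemma \ref{lem:rank},
$$
\Pp(\ell\le t_p)-\Pp(\ell^0\le t_p)\to0 .
$$
Since $\mu+s_1\sigma\le t_p\le\mu+s_2\sigma$, Lemma \ref{lem:gauss} now gives
$$
\limsup_{p\to\infty}\Pp(\ell\le\mu+s_1\sigma)\le F_\beta(s_2),\qquad
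\liminf_{p\to\infty}\Pp(\ell\le\mu+s_2\sigma)\ge F_\beta(s_1).
$$
Take $s_1=s$ and $s_2\downarrow s$ in the first inequality, and $s_2=s$ and $s_1\uparrow s$ in the second. As $F_\beta$ is continuous, (\ref{eq:main}) follows. \qed

\end{document}
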